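\documentclass[aps,twocolumn,prl,floatfix]{revtex4-2}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\g}{\gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ec}{E_{\mathrm{cum}}}
\newcommand{\EHF}{E_{\mathrm{HF}}}
\newcommand{\Nx}{N_{\mathrm{ex}}}
\newcommand{\bd}[1]{\boldsymbol{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Entropic Bounds on the Cumulant Energy of Correlated Many-Electron Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $i$-DMFT method assumes that the cumulant energy is linear in the von Neumann entropy of the occupation numbers $n_i$. This relation is known not to be universal. We determine which relation is, and prove the following. i) Every many-electron state with kinetic energy $T$ obeys $E_{\mathrm{cum}}\geq-7\sqrt{T\zeta}$, where $\zeta=\sum_i\min(n_i,1-n_i)^{2/3}$, for all particle numbers and basis sets. ii) No correction to the Hartree-Fock functional that depends on the $n_i$ alone yields the exact one-particle reduced density matrix of any neutral or positively charged molecule with at least two electrons, even if it is refitted at each geometry. iii) The measure $\zeta$ is optimal among all additive concave correlation measures. For the von Neumann entropy we find the sharp law, including its logarithm, which crosses over from a square root to a cube root.
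\end{abstract}

\maketitle

In one-particle reduced density matrix functional theory (DMFT) \cite{Gilbert75,Levy79,Valone80}, all Hamiltonians $h+W$ with the Coulomb repulsion $W$ share one functional $\F(\g)$. It is the infimum of $\ev{W}$ over the $N$-electron states whose one-particle reduced density matrix (1RDM) is $\g$. The Hartree-Fock (Hartree minus exchange) functional $Y$ is an upper bound, $\F\leq Y$ \cite{Lieb81}. The cumulant energy of a state is $\Ec=\ev{W}-Y(\g)$, so lower bounds on $\Ec$ for all states are lower bounds on $\F-Y$. We use atomic units and denote by $\rho$ the density, by $T$ the kinetic energy (assumed finite) and by $n_i$ the eigenvalues of $\g$. We also set $q_i=\min(n_i,1-n_i)$ and
\begin{equation}\label{measures}
D=\sum_i q_i,\qquad S=\sum_i s(n_i),\qquad \zeta=\sum_i q_i^{2/3},
\end{equation}
with $s(n)=-n\ln n-(1-n)\ln(1-n)$. Note that $D$ lies between $\Tr[\g-\g^2]$ and twice that value.

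Building on Collins' conjecture \cite{Collins}, $i$-DMFT \cite{WB22} approximates $\F$ by $Y-\kappa S-b$. Ding, Liebert and Schilling \cite{DLS22} showed numerically that (i) the parameters are not universal and (ii) the 1RDM of $\mathrm{H}_2$ comes out wrong. They also argued that (iii) other functions could replace $S$. Further objections and benchmarks followed \cite{CS24,Graf26a}, and Ref.~\cite{Graf26b} extended the method to general correlation measures. The closest rigorous results that we know are the correlation estimates of Bach \cite{Bach92,Bach93} and of Graf and Solovej \cite{GS94}. With $K=\int\rho^{5/3}$ and arbitrarily small $\epsilon>0$, they take the form
\begin{equation}\label{BGS}
-\Ec\leq C_\epsilon\,(NK)^{1/2}\,(D/N)^{1/3-\epsilon}.
\end{equation}
Here we answer each of the points (i)--(iii) by a theorem. In particular, we replace \eqref{BGS} by a bound in which $N$ does not appear, and we construct ground states which show that this bound is optimal. Throughout, $c$ and $C$ denote positive absolute constants.

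\paragraph*{Statement (i).---} A functional of the $i$-DMFT form is universally valid as a lower bound, once $S$ is replaced by $\zeta$ and $b$ by a kinetic term.

\begin{theorem}\label{thm1}
For every $N$, every pure or mixed $N$-electron state and every $\kappa>0$,
\begin{equation}\label{main}
\Ec\geq-\kappa\,\zeta-\frac{12}{\kappa}\,T.
\end{equation}
Consequently, $Y-7\sqrt{T\zeta}\leq\F\leq Y$. The same holds with $26K$ in place of $12T$ in \eqref{main}.
\end{theorem}

Both terms in \eqref{main} are additive over independent fragments, and orbitals with $n_i\in\{0,1\}$ do not contribute to $\zeta$. If only a few orbitals are fractionally occupied, \eqref{main} improves on \eqref{BGS} by at least a factor of order $N^{1/6}$.

As in Ref.~\cite{Bach92}, we begin with the decomposition of the Coulomb potential into balls \cite{FL86}. Let $X$ project onto the ball with center $\bd{z}$, radius $r$ and volume $v=4\pi r^3/3$. Let $N_X$ count the electrons in this ball and set $a=\ev{N_X}=\Tr[X\g]$. Then $W=\frac{1}{2\pi}\int_0^\infty dr\,r^{-5}\int d\bd{z}\,N_X(N_X-1)$, and therefore
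\begin{align}
-\Ec&=\frac{1}{2\pi}\int_0^\infty\frac{dr}{r^5}\int d\bd{z}\;e_X,\label{balls}\\
e_X&=a^2-\Tr[X\g X\g]-\ev{N_X(N_X-1)}\nonumber\\
&=\Tr[X\g X(1-\g)]-\Var N_X.\nonumber
\end{align}
The two expressions for $e_X$ show that $e_X\leq a^2$ and $e_X\leq a$. Bach's inequality reads $e_X\leq Ca\,(\Tr[X(\g-\g^2)])^{1/2}$ \cite{Bach92,BKM12}. We need a refinement in which the contribution of each orbital saturates.

\begin{lemma}\label{lem1}
Let $q=\min(\g,1-\g)$. For every $\mu>0$,
\begin{equation}\label{local}
e_X\leq\frac{3a^2}{\mu}+\Tr\big[X\min(\mu q,1)\big].
\end{equation}
\end{lemma}

\begin{proof}
For $\mu\leq3$ this follows from $e_X\leq a^2$. For $\mu>3$, let $P$ and $Q$ project onto the natural orbitals with $n_i>1-1/\mu$ and $n_i<1/\mu$, respectively, where $Q$ includes the kernel of $\g$. In the natural-orbital basis define
\begin{equation*}
B=\!\!\sum_{i\in P,\,j\in Q}\!\!X_{ij}c_i^\dagger c_j,\qquad
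u=\!\!\sum_{i\in P,\,j\in Q}\!\!|X_{ij}|^2(n_i-n_j),
\end{equation*}
and $\beta=\ev{B^\dagger B}^{1/2}$. Since $\sum_j|X_{ij}|^2=X_{ii}$, we have $0\leq u\leq a$. Commutators of one-body operators are one-body operators, which gives $\ev{[B,B^\dagger]}=u$ and $\ev{[N_X,B^\dagger-B]}=2u$. The uncertainty relation and the triangle inequality then yield
$u\leq(\Var N_X)^{1/2}\,(\sqrt{u+\beta^2}+\beta)$. Hence
\begin{equation}\label{unc}
\Var N_X\geq\big(\sqrt{u+\beta^2}-\beta\big)^2\geq u-2\beta\sqrt{u}.
\end{equation}

To bound $\beta$, take an orthonormal basis $\{\chi_k\}$ of the range of $X$ and write $B=\sum_kc^\dagger(P\chi_k)\,c(Q\chi_k)$. From $\|c^\dagger(\chi)\|=\|\chi\|$ and the Cauchy-Schwarz inequality we get $\beta^2\leq\Tr[XP]\,a_Q$, with $a_Q=\Tr[X\g Q]$. As $P\leq\frac32\g$, it follows that
\begin{equation}\label{beta}
2\beta\sqrt u\leq a\sqrt{6a_Q}\leq\frac{3a^2}{2(\mu-1)}+(\mu-1)\,a_Q,
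\end{equation}
and the first term on the right is at most $3a^2/\mu$.

Finally, $\Tr[X\g X(1-\g)]-u=\frac12\sum_{ij}|X_{ij}|^2\omega_{ij}$. Here $\omega_{ij}=2q_iq_j$ if one index lies in $P$ and the other in $Q$, and $\omega_{ij}=n_i(1-n_j)+n_j(1-n_i)$ otherwise. In every case $\omega_{ij}\leq d_i+d_j$, where $d_i=q_i$ on $P$ and $Q$, and $d_i=1$ for the remaining orbitals. Thus
\begin{equation*}
\Tr[X\g X(1-\g)]-u\leq\sum_id_iX_{ii}.
\end{equation*}
Combine this with \eqref{unc} and \eqref{beta}. Apart from $3a^2/\mu$, each $X_{ii}$ appears with a coefficient of at most $\min(\mu q_i,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose $\mu(r)=(\kappa r/2)^{3/2}$. Let $G(a)=3a^2/\mu$ for $a\leq\mu/3$ and $G(a)=2a-\mu/3$ otherwise. This function is convex and dominates $\min(a,3a^2/\mu)$. Lemma~\ref{lem1} and $e_X\leq a$ therefore give
\begin{equation}\label{G}
e_X\leq G(a)+\Tr[X\min(\mu q,1)].
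\end{equation}
Since $a$ is the average of $v\rho$ over the ball, Jensen's inequality implies $\int d\bd z\,G(a)\leq\int d\bd x\,G(v\rho(\bd x))$. Splitting the radial integral at $r=\frac\kappa2(4\pi\rho)^{-2/3}$, we find
\begin{equation*}
\frac1{2\pi}\int_0^\infty\frac{dr}{r^5}\,G(v\rho)=\frac{24\,(4\pi)^{2/3}}{5\kappa}\,\rho^{5/3}\leq\frac{26}{\kappa}\,\rho^{5/3}.
\end{equation*}
The $\bd z$-integral of the last term in \eqref{G} is $v\,g(\mu)$, where
\begin{equation*}
g(\mu)=\sum_i\min(\mu q_i,1).
\end{equation*}
We insert \eqref{G} into \eqref{balls} for $r<R$ and use $e_X\leq a$ for $r\geq R$. For any $R\in(0,\infty]$ this gives
\begin{equation}\label{master}
-\Ec\leq\frac{26K}{\kappa}+\frac23\int_0^R\frac{dr}{r^2}\,g(\mu(r))+\frac{2N}{3R}.
\end{equation}
For $R=\infty$, orbital $i$ contributes exactly $\kappa q_i^{2/3}$ to the second term. The Lieb-Thirring inequality with the constant of Ref.~\cite{FHJN21} gives $T\geq2.2K$ for spin-$\frac12$ particles, so $26K\leq12T$. This proves \eqref{main}, and optimizing $\kappa$ gives $\Ec\geq-\sqrt{48\,T\zeta}$.
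\end{proof}

\paragraph*{Statement (ii).---} The error in the 1RDM seen in Refs.~\cite{DLS22,Graf26a} occurs for every molecule and for every choice of entropy. Consider $h=-\frac12\Delta-\sum_kZ_k/|\bd x-\bd R_k|$ with $2\leq N\leq\sum_kZ_k$. Let $E$, $\g$ and $\Ec$ refer to an exact ground state, and let $\EHF$ be the Hartree-Fock energy. We measure errors in the energy norm $\|A\|_*=\Tr|(1-\Delta)^{1/2}A(1-\Delta)^{1/2}|$.

\begin{theorem}\label{thm2}
Let $\Phi$ be any function of the occupation numbers, which may depend on the molecule and its geometry. Suppose that $\Tr[h\g']+Y(\g')+\Phi(\bd n')$ is stationary at the 1RDM $\g'$ under dilations, as it is at any local minimum. Then
\begin{equation}\label{err}
\|\g'-\g\|_*\geq c_h|\Ec|\geq c_h\,(\EHF-E)>0,
\end{equation}
where $c_h$ depends only on $h$ and $N$. For atoms,
\begin{equation}\label{kin}
T(\g)-T(\g')\geq\EHF-E.
\end{equation}
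If in addition $\Phi$ is fitted to give the exact energy, the left side of \eqref{kin} equals $-\Phi(\bd n')$.
\end{theorem}

\begin{proof}
We use the classical scaling argument for the virial theorem \cite{Lowdin59}. The dilation $\rho(\bd x)\mapsto\lambda^3\rho(\lambda\bd x)$ multiplies $Y$ and $\ev W$ by $\lambda$ and leaves $\Phi$ unchanged. The derivative of $\Tr[h\g]$ at $\lambda=1$ is $\Tr[\dot h\g]$, with
\begin{equation*}
\dot h=-\Delta-\sum_kZ_k\left[\frac1{|\bd x-\bd R_k|}+\frac{\bd R_k\cdot(\bd x-\bd R_k)}{|\bd x-\bd R_k|^3}\right].
\end{equation*}
By Hardy's inequality the derivative exists, and $\pm\dot h$ is bounded by a multiple of $1-\Delta$. Set $\mathcal V(\g)=\Tr[\dot h\g]+Y(\g)$. Stationarity gives $\mathcal V(\g')=0$. The exact variational principle gives $\Tr[\dot h\g]+\ev W=0$, that is, $\mathcal V(\g)=-\Ec$.

The functional $\mathcal V$ is Lipschitz continuous in $\|\cdot\|_*$. Indeed, $Y(\g')-Y(\g)$ is bilinear in $\g'-\g$ and $\g'+\g$, and it is bounded by $CN\|\g'-\g\|_*$ because $|\bd x-\bd y|^{-1}\leq C(1-\Delta_{\bd x})$. This proves the first inequality in \eqref{err}. The second is Lieb's principle $\Tr[h\g]+Y(\g)\geq\EHF$ \cite{Lieb81}. The third holds because $\EHF$ is attained \cite{LS77}, while no Slater determinant is an exact ground state \cite{Friesecke03}.

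For an atom at the origin, $\Tr[\dot h\g]=\Tr[h\g]+T(\g)$. Thus $T(\g)=-E$ and $T(\g')=-\Tr[h\g']-Y(\g')\leq-\EHF$, which implies both remaining claims.
\end{proof}

For atoms, then, no such functional gives a better kinetic energy than Hartree-Fock theory. In fitted $i$-DMFT the kinetic energy is off by the whole correction $\kappa S+b$.

Theorem~\ref{thm2} concerns stationary points, and in a complete basis a global minimum need not exist, as is known for thermal Hartree-Fock theory \cite{DFL09}. To see this, spread the electrons evenly over $M$ disjoint translates of one orbital. Then $\Tr[h\g]+Y$ stays bounded, whereas $\sum_if(n_i)=Mf(N/M)\to\infty$ whenever $f(n)/n\to\infty$ as $n\to0$. This affects $S$, $\zeta$ and the square root suggested in Refs.~\cite{DLS22,Graf26b}. The lower bound \eqref{master} with finite $R$ avoids the collapse: since $g(\mu)\leq\mu N$, it yields a total energy that is bounded below for $\kappa>12$.

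\paragraph*{Statement (iii).---} The Coulomb interaction singles out the exponent $2/3$. Following Ref.~\cite{Graf26b}, we call $\zeta_f=\sum_if(n_i)$ a correlation measure if $f$ is concave, $f(0)=0$ and $f(n)=f(1-n)$. We also define
\begin{equation*}
\psi(\xi)=\min(\xi^{1/2},\xi^{1/3}).
\end{equation*}

\begin{theorem}\label{thm3}
(a) A correlation measure satisfies $\F\geq Y-\kappa\zeta_f-bT$ for all $N$ and $\g$, with some fixed $\kappa,b>0$, if and only if $\inf_{0<n\leq1/2}f(n)/n^{2/3}>0$.

(b) For $N\geq2$, $T>0$ and $0<S\leq N$, let $\mathcal E$ be the supremum of $-\Ec$ over all $N$-electron states with kinetic energy at most $T$ and entropy at most $S$. Then
\begin{equation}\label{law}
c\leq\frac{\mathcal E}{N^{1/6}\,T^{1/2}\,\psi(\xi)}\leq C,\qquad\xi=\frac{S}{\ln(eN/S)}.
\end{equation}
If the entropy constraint is replaced by $\sum_iq_i\leq D$ with $0<D\leq N$, then \eqref{law} holds with $\xi=D$. The upper bounds also hold with $K$ in place of $T$. The lower bounds are reached by ground states of Hamiltonians $h+W$ in finite basis sets.
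\end{theorem}

By (a), neither the von Neumann entropy nor $\Tr[\g-\g^2]$ admits a bound like \eqref{main}, and every measure that does admit one dominates a multiple of $\zeta$. By (b), the estimate \eqref{BGS} holds with $\epsilon=0$, and its exponent $1/3$ cannot be raised. The square-root law of the exchange force \cite{SS19,Maciazek21} governs the worst case only up to about one excited electron in the whole system. Beyond that point a cube root takes over.

\begin{proof}[Proof of the upper bounds in (b)]
We claim that for either choice $\mu_0=N/\xi$ or $\mu_0=N/\sqrt\xi$,
\begin{equation}\label{gbound}
g(\mu)\leq4\xi\mu\,[1+\ln(\mu_0/\mu)]\qquad(0<\mu\leq\mu_0).
\end{equation}
For $\xi=D$ this follows from $g(\mu)\leq\mu D$. For the entropy we use
\begin{equation}\label{sq}
\tfrac12\,q\ln(e/q)\leq s(q)\leq q\ln(e/q)\qquad(0<q\leq\tfrac12).
\end{equation}
Since $q\ln(e/q)$ increases on $(0,1]$ while $\ln(e/q)$ decreases, \eqref{sq} implies $\min(\mu q,1)\leq2\mu\,s(q)/(1+\ln_+\mu)$, where $\ln_+=\max(\ln,0)$. Both choices of $\mu_0$ obey $\mu_0^2\geq N/S$, so
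\begin{equation*}
\tfrac12\ln(eN/S)\leq1+\ln\mu_0\leq(1+\ln_+\mu)\,[1+\ln(\mu_0/\mu)].
\end{equation*}
Summing over the orbitals gives \eqref{gbound}.

For the cube root, take $\mu_0=N/\xi$ and fix $R$ in \eqref{master} by $\mu(R)=\mu_0$. By \eqref{gbound}, the integral in \eqref{master} is at most
\begin{equation*}
\frac{4N}R\int_0^1\frac{dt}{\sqrt t}\,\Big(1-\frac32\ln t\Big)=\frac{32N}R.
\end{equation*}
As $1/R=\frac\kappa2(\xi/N)^{2/3}$, we obtain
\begin{equation*}
-\Ec\leq26K/\kappa+11\kappa N^{1/3}\xi^{2/3}.
\end{equation*}
Optimizing $\kappa$ gives $-\Ec\leq CN^{1/6}K^{1/2}\xi^{1/3}$.

For the square root, H\"older's inequality gives $a\leq v^{2/5}K^{3/5}$, and Jensen's gives $\int d\bd z\,a^{5/3}\leq v^{5/3}K$. Moreover, $a\leq N$ and $\int d\bd z\,a=vN$. Together these imply
\begin{equation*}
\int d\bd z\,a^2\leq vN^2\,\theta(r/R)^2,\qquad\theta(t)=\min(t^{6/5},1),
\end{equation*}
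where now $R=(3/4\pi)^{1/3}N^{5/6}K^{-1/2}$. Apply Lemma~\ref{lem1} with $\mu=\mu_0\theta(r/R)$ and $\mu_0=N/\sqrt\xi$. Then \eqref{balls} and \eqref{gbound} yield
\begin{equation*}
-\Ec\leq\frac{2N\sqrt\xi}{3R}\int_0^\infty\frac{dt}{t^2}\,\theta(t)\,[7-4\ln\theta(t)].
\end{equation*}
The integral converges, so $-\Ec\leq CN^{1/6}K^{1/2}\xi^{1/2}$. Finally, $K\leq T$.
\end{proof}

All remaining claims follow from one family of ground states.

\begin{lemma}\label{lem2}
For every $N\geq2$, $0<\nu\leq\frac12$ and $T>0$, there are a basis of $2N$ orbitals and a Hermitian $h$ for which the ground states of $h+W$ have kinetic energy $T$ and satisfy
\begin{equation*}
\sum_iq_i\leq2N\nu,\qquad-\Ec\geq c\,N^{1/6}T^{1/2}\psi(N\nu).
\end{equation*}
\end{lemma}

\begin{proof}
Fix a smooth, real, radial, normalized spin-up orbital supported in the open ball of radius $\frac12$. Our basis consists of its translates to $2N$ distinct sites $p\in\mathbb Z^3$. The supports are disjoint, so every state has $T=\tau N$ with a constant $\tau$. A dilation by $\lambda$, together with $h\mapsto\lambda h$, maps ground states to ground states and preserves both the $n_i$ and $\Ec/\sqrt T$. It therefore suffices to treat $T=\tau N$.

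In this basis $W=\sum_{p<p'}w_{pp'}\hat n_p\hat n_{p'}$, and
\begin{equation}\label{Ylat}
Y(A)=\frac12\sum_{p,p'}w_{pp'}\big(A_{pp}A_{p'p'}-|A_{pp'}|^2\big)
\end{equation}
for Hermitian $A$. By Newton's theorem, $w_{pp'}=1/|p-p'|$ for $p\neq p'$. The matrix $w$ is positive semidefinite with a constant diagonal $w_0$. Hence $Y(A)\geq-\frac{w_0}2\Tr[A^2]$ in general, and $Y(A)\leq0$ if $A$ has a vanishing diagonal.

Arrange the sites in pairs $(L_j,R_j)$ with orbitals $\ket{\pm}_j=(\ket{L_j}\pm\ket{R_j})/\sqrt2$. Let $\Pi$ project onto the $N$ orbitals $\ket+_j$, and set $\Nx=\Tr[(1-\Pi)\g]$. From $\g^2\leq\g$, $q\leq\g$ and $q\leq1-\g$ we obtain
\begin{equation}\label{Nex}
\Tr[(\g-\Pi)^2]\leq2\Nx,\qquad\sum_iq_i\leq2\Nx.
\end{equation}

\emph{Step 1: a trial state.} Consider a group of $m\geq2$ pairs and let $k=\lceil m^{1/3}\rceil$. Place the $L_j$ in $\{0,\dots,k-1\}^3$ and set $R_j=L_j+(4k,0,0)$. With one electron in each pair, $\sigma_j=\hat n_{L_j}-\hat n_{R_j}$ exchanges $\ket+_j$ and $\ket-_j$. We take a spin-squeezed state (cf.\ Ref.~\cite{KU93}),
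\begin{equation*}
\sqrt{1-y^2}\,\ket{+\cdots+}-y\,\ket{\Omega},\qquad0<y\leq\tfrac14,
\end{equation*}
where $\ket\Omega$ is the normalized equal-weight sum of all configurations with exactly two minus signs. Its 1RDM is diagonal in the orbitals $\ket\pm_j$. It has $\Nx=2y^2$, all site occupations equal $\frac12$, and $\ev{\sigma_j}=0$. The correlations $\ev{\sigma_i\sigma_j}$ are the same for all $i\neq j$, and
\begin{align*}
\sum_{i<j}\ev{\sigma_i\sigma_j}&=-2y\sqrt{1-y^2}\,\sqrt{\tfrac{m(m-1)}2}+2(m-2)y^2\\
&\leq-\tfrac25\,my.
\end{align*}
By \eqref{Ylat}, each pair contributes $w_{L_jR_j}(|\g_{L_jR_j}|^2-\frac14)\leq0$ to $\Ec$. Two different pairs contribute $J_{ij}\ev{\sigma_i\sigma_j}$, where
\begin{equation*}
J_{ij}=\tfrac14\big(w_{L_iL_j}+w_{R_iR_j}-w_{L_iR_j}-w_{R_iL_j}\big)\geq\frac1{12k},
\end{equation*}
because the first two distances are below $2k$ and the last two exceed $3k$. Since $k\leq2m^{1/3}$, the group has $\Ec\leq-m^{2/3}y/60$. Both $\Ec$ and $\Nx$ are additive for products of groups on disjoint sites.

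Now let $0<\xi_0\leq N/16$. If $\xi_0\leq\frac18$, use a single group with $m=N$ and $y=\sqrt{\xi_0/2}$. Otherwise use $M=\lfloor8\xi_0\rfloor\geq4\xi_0$ groups with $y=\frac14$ and $m=\lfloor N/M\rfloor\geq\max(2,N/2M)$, and put any remaining pairs in $\ket+$. In both cases,
\begin{equation}\label{trial}
\Nx\leq\xi_0,\qquad\Ec\leq-2\varepsilon\xi_0,\qquad\varepsilon:=\frac{N^{2/3}\psi(\xi_0)}{480\,\xi_0}.
\end{equation}

\emph{Step 2: the ground state.} Choose $h=\varepsilon(1-\Pi)-Y'(\Pi)$, where the gradient $Y'(\Pi)$ is the Hartree-Fock mean field of $\Pi$. Since $Y$ is quadratic, every state has the energy
\begin{equation*}
\ev{h+W}=E_0+\varepsilon\Nx+Y(\g-\Pi)+\Ec
\end{equation*}
with a constant $E_0$. For the trial state, $\g-\Pi$ has a vanishing diagonal, so by \eqref{trial} its energy is at most $E_0-\varepsilon\xi_0$.

We have $\varepsilon\geq(N/\xi_0)^{1/2}/480$, and thus $\varepsilon\geq2w_0$ once $\xi_0/N$ is below an absolute constant. By \eqref{Nex}, every state then obeys $Y(\g-\Pi)\geq-\varepsilon\Nx/2$. Any ground state consequently satisfies
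\begin{equation}\label{gs}
\varepsilon\xi_0+\tfrac12\varepsilon\Nx\leq-\Ec\leq CN^{2/3}\psi(2\Nx).
\end{equation}
The second inequality is the upper bound in Theorem~\ref{thm3}(b), applied with \eqref{Nex}.

If $2\Nx\geq\xi_0$, then $\psi(2\Nx)\leq(2\Nx/\xi_0)^{1/2}\psi(\xi_0)$. Hence \eqref{gs} forces $\Nx\leq C_1\xi_0$ with an absolute constant $C_1$. It also gives $-\Ec\geq N^{2/3}\psi(\xi_0)/480$. Taking $\xi_0=c_1N\nu$ with a sufficiently small absolute constant $c_1$ completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm3}]
By concavity and symmetry of $f$, the states of Lemma~\ref{lem2} have $\zeta_f\leq2Nf(\nu)$.

In (a), sufficiency follows from Theorem~\ref{thm1}. For necessity, fix $\nu\in(0,\frac12]$ and take $N\geq1/\nu$. The assumed bound and Lemma~\ref{lem2} give
\begin{equation*}
c\,(NT)^{1/2}\nu^{1/3}\leq2\kappa Nf(\nu)+bT\qquad\text{for all }T>0.
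\end{equation*}
Optimizing $T$ yields $f(\nu)\geq c^2\nu^{2/3}/(8\kappa b)$.

In (b), take $\nu=\xi/(10N)$ and write $\ell=\ln(eN/S)\geq1$. By \eqref{sq}, the entropy of the state is at most
\begin{equation*}
2Ns(\nu)\leq\frac{S}{5\ell}\,(\ell+\ln\ell+\ln10)\leq S.
\end{equation*}
Lemma~\ref{lem2} then gives the lower bound in \eqref{law}. For the constraint on $\sum_iq_i$, take $\nu=D/(2N)$.
\end{proof}

The exponents and the logarithm above are optimal, but the constants are not, and \eqref{main} is far from chemical accuracy. The Hamiltonians of Lemma~\ref{lem2} are nonlocal. They belong to the scope of DMFT and so constrain every universal functional, but we do not show that molecules reach the cube-root branch. For functional development, the results point to corrections of the form $-\sqrt{T\zeta}$. Like the exact $\F$, these scale linearly under dilations, so the obstruction of Theorem~\ref{thm2} does not apply to them.

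\end{document}
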